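\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\lb}{\lambda}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\centerline{\textbf{A Boundedness Criterion for Operators of Harmonic Analysis}}

\centerline{\textbf{in Spaces with Non-standard Growth}}

\vspace{6mm}
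\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\textbf{Abstract}}
\vspace{3mm}

{\footnotesize
We study when a sublinear operator bounded in $L^a$ and $L^b$ is bounded in a Lebesgue space with variable exponent $a\le p(x)\le b$. The measure space and the measurable exponent are arbitrary. We reduce the question to estimates with constant exponents between the sets $\{p\le r_1\}$ and $\{p\ge r_2\}$. These estimates are necessary. A slightly stronger form of them is sufficient, and is equivalent to boundedness that survives small affine perturbations of $1/p$. On metric measure spaces this gives a necessary and sufficient condition for boundedness with all log-H\"older exponents. It also gives an interpolation theorem with variable parameter, endpoints included, which needs no Muckenhoupt weights, no maximal operator and no doubling. Among the applications are singular integrals with non-doubling measures, pseudo-differential operators of critical order, and the Littlewood--Paley inequality for arbitrary intervals with $p_-=2$, where the weighted inequality needed for extrapolation is false.
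\par}

\section{Introduction}

A basic problem for the spaces $L^{p(\cdot)}$ is to decide which of the operators bounded in the classical Lebesgue spaces remain bounded when the exponent varies. Not all of them do: translations are the simplest counterexample. We refer to the book by L.~Diening, P.~Harjulehto, P.~H\"ast\"o and M.~R\r{u}\v{z}i\v{c}ka \cite{DHHR} for the theory and its applications.

For the Hardy--Littlewood maximal operator $\cM$ in $\rn$ the problem is well understood. The log-H\"older condition is sufficient, by L.~Diening \cite{D04} and D.~Cruz-Uribe, A.~Fiorenza and C.J.~Neugebauer \cite{CFN}. Necessary and sufficient conditions were found by L.~Diening \cite{D05} and, with weights, by F.~Gon\c{c}alves, T.~Oikari and T.~Roberts \cite{GOR}; see also A.K.~Lerner \cite{Le1}, \cite{Le2}.

For other operators the general tool has been Rubio de Francia extrapolation. It was brought to these spaces by D.~Cruz-Uribe, A.~Fiorenza, J.M.~Martell and C.~P\'erez \cite{CFMP}. V.~Kokilashvili and S.~Samko \cite{KS} extended it to weighted spaces on metric measure spaces, and D.~Cruz-Uribe and L.-A.~Wang \cite{CW} to limited ranges of exponents. Extrapolation gives sufficient conditions only. It requires inequalities with all weights of a Muckenhoupt class, and the boundedness of $\cM$ in an auxiliary space with variable exponent. Such weighted inequalities may fail. For instance, V.~Shakhmurov and R.~Shahmurov \cite{ShSh} and S.~Kr\'ol \cite{Kr} have recently disproved Rubio de Francia's conjecture that his square function is bounded in $L^2(w)$ for $w\in A_1$.

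In this paper we replace extrapolation by a criterion. Let $T$ be bounded in $L^a$ and $L^b$, and let $a\le p\le b$. If $T$ is bounded in $L^{p(\cdot)}$, then
$$T:L^{r_1}(\{p\le r_1\})\to L^{r_2}(\{p\ge r_2\}),\qquad T:L^{r_2}(\{p\ge r_2\})\to L^{r_1}(\{p\le r_1\})$$
uniformly in $r_1<r_2$. We prove the converse, provided the gap $1/r_1-1/r_2$ between the exponents of the two spaces can be widened by a fixed factor greater than $1$. This characterizes boundedness which is stable under small affine changes of $1/p$ (Theorem \ref{main}). The widening cannot be omitted (Remark \ref{example}).

On metric measure spaces we obtain a criterion for the whole class of log-H\"older exponents (Theorem \ref{class}). For operators in $\rn$ commuting with translations and dilations it reduces to four inequalities (Theorem \ref{invariant}). The most convenient consequence is Theorem \ref{local}. In $\rn$ it says that if $T$ is bounded in $L^a$ and $L^b$, and
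$$|Tf(x)|\le C\left(1+\operatorname{dist}(x,\supp f)^{-N}\right)\|f\|_a$$
for some $N$, however large, then $T$ is bounded in $L^{p(\cdot)}$ for every log-H\"older exponent with $a\le p(x)\le b$. As in \cite{KS}, the general theorems are proved in a $p(\cdot)\to q(\cdot)$ form.

We apply these results to\\
1) potentials and singular operators with non-doubling measures, the latter also with radial weights (Subsection \ref{s41}),\\
2) H\"ormander multipliers (Subsection \ref{s42}),\\
3) the Littlewood--Paley inequality for arbitrary intervals (Subsection \ref{s43}),\\
4) pseudo-differential operators of critical order (Subsection \ref{s44}),\\
5) the spherical maximal function (Subsection \ref{s45}).

\section{Definitions and preliminaries}

\subsection{Spaces and operators}

Let $(X,\mu)$ be a $\sg$-finite measure space. Functions are complex-valued. An \emph{exponent} is a measurable function $p$ whose essential bounds satisfy $1\le p_-\le p_+<\infty$. We may assume that $p_-\le p(x)\le p_+$ everywhere. As usual,
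$$\|f\|_{p(\cdot)}=\inf\Big\{\lb>0:\int_X|f/\lb|^{p(x)}\,d\mu\le1\Big\},\qquad \|f\|_{L^{p(\cdot)}_\varrho}=\|\varrho f\|_{p(\cdot)}.$$

Let $\cL$ be the set of bounded measurable functions that vanish outside a set of finite measure. It is dense in $L^{p(\cdot)}$. Throughout, $T$ is a \emph{sublinear} operator from $\cL$ to measurable functions: $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ a.e. Boundedness means the norm inequality on $\cL$, after which $|T|$ extends by continuity.

We fix $\gm\in[0,1)$. Given an exponent $p$ with $1/p_+>\gm$, we write
\begin{equation}\label{q}
\al(x)=\frac1{p(x)},\qquad \frac1{q(x)}=\al(x)-\gm .
\end{equation}
The principal case is $\gm=0$, $q=p$.

\begin{definition}
For measurable sets $U,V\subset X$ and $s,t\in(\gm,1]$, let $\cN_{s,t}(U,V)\in[0,\infty]$ be the least constant in the inequality
$$\|\chi_V\,T(\chi_Uf)\|_{1/(t-\gm)}\le \cN_{s,t}(U,V)\,\|f\|_{1/s},\qquad f\in\cL .$$
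\end{definition}

This quantity increases with $U$ and $V$. Let $1\le a<b<\infty$ with $1/b>\gm$, and put
$$\bt_0=1/b,\qquad \bt_1=1/a,\qquad \Delta=[\bt_0,\bt_1].$$
Our usual assumption is
\begin{equation}\label{ends}
\cN_{\bt_0,\bt_0}(X,X)\le A,\qquad \cN_{\bt_1,\bt_1}(X,X)\le A .
\end{equation}
For $\gm=0$ it says that $T$ is bounded in $L^a$ and $L^b$.

By the Riesz--Thorin theorem for sublinear operators, due to A.P.~Calder\'on and A.~Zygmund \cite{CZ}, the function $(s,t)\mapsto\cN_{s,t}(U,V)$ is logarithmically convex. We use this in the following form.

\begin{lemma}\label{affine}
Assume (\ref{ends}). Then $\cN_{s,s}(X,X)\le A$ for all $s\in\Delta$. If $\Lambda$ is an increasing affine function with $\Lambda(\Delta)\subset\Delta$, then
$$\cN_{\Lambda(s),\Lambda(t)}(U,V)\le\max\{A,\ \cN_{s,t}(U,V)\},\qquad s,t\in\Delta .$$
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, $\Lambda$ has a fixed point $u\in\Delta$ and slope $\theta\in(0,1]$. Hence $(\Lambda(s),\Lambda(t))=\theta(s,t)+(1-\theta)(u,u)$.
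\end{proof}

\subsection{Estimates between level sets of the exponent}

For an exponent $p$ with values in $[a,b]$ we put
$$X^\sg=\{x:\al(x)\ge\sg\},\qquad X_\tau=\{x:\al(x)\le\tau\}.$$

\begin{definition}
Let $0\le\ve\le1$. We say that \emph{condition $(C_\ve)$} holds for $T$ and $p$, with constant $A$, if for all $1/p_+\le\tau<\sg\le1/p_-$ the numbers
\begin{equation}\label{st}
s=\sg+\ve(\sg-\tau),\qquad t=\tau-\ve(\sg-\tau)
\end{equation}
belong to $\Delta$ and
\begin{equation}\label{Ce}
\cN_{s,t}(X^\sg,X_\tau)\le A,\qquad \cN_{t,s}(X_\tau,X^\sg)\le A .
\end{equation}
\end{definition}

Only constant exponents occur in (\ref{Ce}).

\begin{definition}
We call $T$ \emph{stably bounded} at $p$ if it is bounded from $L^{\widetilde p(\cdot)}$ to $L^{\widetilde q(\cdot)}$, where $1/\widetilde p=\lb/p+c$ and $1/\widetilde q=1/\widetilde p-\gm$, for all $(\lb,c)$ in a neighbourhood of $(1,0)$.
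\end{definition}

\subsection{Exponents on metric measure spaces}

Let $(X,d)$ be a metric space with a $\sg$-finite Borel measure $\mu$, and fix $x_0\in X$. Put
$$\zeta(x)=\frac1{1+d(x,x_0)},\qquad d_*(x,y)=\min\{d(x,y),\ \zeta(x)+\zeta(y)\},$$
$$\omega(x,y)=\frac1{\ln(e+1/d_*(x,y))}.$$
Since $\zeta$ is $1$-Lipschitz, $d_*$ is a metric. So is $\omega$, because $1/\ln(e+1/t)$ increases while its ratio to $t$ decreases. We use the same letters for distances between sets.

\begin{definition}
An exponent $p$ belongs to $\Plog(X)$, with constant $c_p$, if
\begin{equation}\label{log}
|1/p(x)-1/p(y)|\le c_p\,\omega(x,y),\qquad x,y\in X.
\end{equation}
\end{definition}

For bounded $X$ this is the log-H\"older (weak Lipschitz) condition. For unbounded $X$ it is that condition together with the usual decay $|p(x)-p_\infty|\le C/\ln(e+d(x,x_0))$.

\section{The boundedness criterion}

\subsection{Arbitrary measure spaces}

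\begin{remark}
Replacing a log-H\"older exponent by constants on small balls is a classical device, see \cite{D04}, \cite{DHHR}. P.~H\"ast\"o \cite{Ha} showed how to assemble global norms from local ones. Below we decompose the range of the exponent instead of the space, on a scale determined by the size of the function. For this reason no geometry and no continuity are needed.
\end{remark}

\begin{theorem}\label{main}
Let $T$ satisfy (\ref{ends}), and let $p$ be a measurable exponent with values in $[a,b]$.

\noindent I) If $(C_\ve)$ holds with constant $A$ for some $\ve>0$, then
$$\|Tf\|_{q(\cdot)}\le c(\ve)\,A\,\|f\|_{p(\cdot)},$$
where $c(\ve)$ depends only on $\ve$.

\noindent II) If $T$ is bounded from $L^{p(\cdot)}$ to $L^{q(\cdot)}$, then $(C_0)$ holds with some constant.

\noindent III) Let $a<p_-\le p_+<b$. Then $T$ is stably bounded at $p$ if and only if $(C_\ve)$ holds for some $\ve>0$ and some constant.
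\end{theorem}

Condition $(C_\ve)$ with $\ve>0$ keeps a non-constant exponent away from $a$ and $b$. The next theorem allows it to reach both.

\begin{theorem}\label{endpoint}
Let $T$ satisfy (\ref{ends}), and let $p$ be a measurable exponent with values in $[a,b]$. Suppose that for some $R>0$ and all $\bt_0\le\tau<\sg\le\bt_1$
\begin{equation}\label{exp}
\cN_{\bt_1,\bt_0}(X^\sg,X_\tau)\le Ae^{R/(\sg-\tau)},\qquad
\cN_{\bt_0,\bt_1}(X_\tau,X^\sg)\le Ae^{R/(\sg-\tau)} .
\end{equation}
Then $\|Tf\|_{q(\cdot)}\le c(a,b,R)\,A\,\|f\|_{p(\cdot)}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, I) and of Theorem \ref{endpoint}]
Steps 1--4 are common to both statements. They involve a number $K\ge4$ and a power of two $h_0\ge1$, which are chosen in Steps 5 and 6. In Steps 1--4 the constants $C$ depend only on $K$ and $h_0$.

\medskip
\emph{Step 1. The basic inequality.}
Let $f\in\cL$, $\|f\|_{p(\cdot)}\le1$ and $0<\lb<\|Tf\|_{q(\cdot)}$. We have to show that $\lb\le CA$. Since $\int(|Tf|/\lb)^q\,d\mu>1$, there is $G\in\cL$ with $0\le G\le(|Tf|/\lb)^q$ and $\int G\,d\mu=1$. On the set $Y=\{f\ne0\}\cup\{G\ne0\}$ define
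$$H=|f|^p+G+\frac1{\mu Y},\qquad h=\ln H,\qquad \nu(E)=\frac13\int_EH\,d\mu .$$
The function $h$ is bounded, and $\nu(Y)\le1$. For $U,V\subset Y$ put
$$\cB(U,V)=\int_V|T(\chi_Uf)|\,H^{1-1/q}\,d\mu .$$
Over disjoint unions, $\cB$ is subadditive in $U$ and additive in $V$. Also $\cB(Y,Y)\ge\lb\int G\,d\mu=\lb$. So it suffices to prove $\cB(Y,Y)\le CA$.

For $s,t\in\Delta$ we have
$$|f|\le H^{\al}=H^se^{h(\al-s)},\qquad H^{1-1/q}=H^{1+\gm-t}e^{h(t-\al)} .$$
We apply H\"older's inequality with the exponents $1/(t-\gm)$ and $1/(1+\gm-t)$. Since $\nu\le1$, we have $\nu(U)^s\nu(V)^{1+\gm-t}\le\nu(U\cup V)^{1-|s-t|}$. Therefore
\begin{equation}\label{basic}
\cB(U,V)\le9\,\cN_{s,t}(U,V)\,\nu(U\cup V)^{1-|s-t|}
\exp\Big(\sup_Uh(\al-s)+\sup_Vh(t-\al)\Big).
\end{equation}
Here and below $h(\al-s)$ is the product of $h$ and $\al-s$.

Let $Y^+=\{h\ge h_0\}$, $Y^-=\{h\le-h_0\}$ and $Y^0=\{|h|<h_0\}$. If $U\subset Y^+\cup Y^0$ and $V\subset Y^-\cup Y^0$, take $s=t=\bt_1$ in (\ref{basic}). If $U\subset Y^-\cup Y^0$ and $V\subset Y^+\cup Y^0$, take $s=t=\bt_0$. In both cases $\cB(U,V)\le9Ae^{2h_0}$. It remains to estimate $\cB(Y^+,Y^+)$ and $\cB(Y^-,Y^-)$.

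From now on we use only the subadditivity and additivity of $\cB$, inequality (\ref{basic}), the assumed bounds for $\cN$, and the facts that $h$ is bounded, $\nu(Y)\le1$ and $|\Delta|<1$. All of these are preserved if we replace $\al,h,\Delta,\cN_{s,t}$ by $-\al,-h,-\Delta,\cN_{-s,-t}$. This replacement exchanges $Y^+$ and $Y^-$. It also exchanges the two inequalities in (\ref{Ce}), and the two in (\ref{exp}). So it is enough to estimate $\cB(Y^+,Y^+)$.

\medskip
\emph{Step 2. Decomposition of $Y^+$.}
For a half-open dyadic interval $I\subset\mathbb R$ let
$$E_I=\{x\in Y^+:\ \al(x)\in I,\ \ 1\le h(x)|I|<2\}.$$
We keep only the finitely many $I$ for which $E_I\ne\emptyset$. The sets $E_I$ form a partition of $Y^+$. We have $|I|\le1/h_0$, and at most $2^{k+1}$ of the intervals have length $2^{-k}$. Let $\al_I$ be one of the values of $\al$ on $E_I$, and put
$$m_I=\nu(E_I)+|I|^2,\qquad\text{so that}\qquad \sum_Im_I\le5 .$$
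On $E_I$ we have $h|\al-\al_I|\le2$. Hence
\begin{equation}\label{gain}
\begin{aligned}
\sup_{E_I}h(\al-s)&\le2-\frac{s-\al_I}{|I|}&&\text{if } s\ge\al_I,\\
\sup_{E_J}h(t-\al)&\le2-\frac{\al_J-t}{|J|}&&\text{if } t\le\al_J,
\end{aligned}
\end{equation}
and for every $s$
\begin{equation}\label{loss}
\sup_{E_I}h|\al-s|\le2+\frac{2|s-\al_I|}{|I|}.
\end{equation}

For a pair $I,J$ write
$$l=\min(|I|,|J|),\qquad L=\max(|I|,|J|),\qquad D=|\al_I-\al_J|.$$
We claim that for every $c>0$
\begin{equation}\label{schur}
\sum_{I,J}(m_I+m_J)\,e^{-c(D+L)/l}\le C(c).
\end{equation}
Indeed, fix $I$. If $|J|=2^k|I|$, $k\in\mathbb Z$, then $L/l=2^{|k|}$ and $D/l\ge D/|J|$. For fixed $k$ the points $\al_J$ lie in different dyadic intervals of length $|J|$, so the sum of $e^{-cD/|J|}$ over these $J$ is bounded in terms of $c$. Thus $\sum_Je^{-c(D+L)/l}\le C(c)$. By symmetry in $I$ and $J$, (\ref{schur}) follows.

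\medskip
\emph{Step 3. The ends of $\Delta$.}
Call $I$ \emph{low} if $\al_I-\bt_0\le(K+1)|I|$, and call $J$ \emph{high} if $\bt_1-\al_J\le(K+1)|J|$. Let $P$ be the union of the $E_I$ with $I$ low, and $Q$ the union of the $E_J$ with $J$ high. Use (\ref{basic}) and (\ref{loss}), first with $s=t=\bt_0$ and then with $s=t=\bt_1$. Since $h>0$ on $Y^+$, we get
$$\cB(P,Y^+)\le9Ae^{2K+4},\qquad \cB(Y^+\setminus P,Q)\le9Ae^{2K+4}.$$
In the rest of the proof $I$ is never low and $J$ is never high.

\medskip
\emph{Step 4. The pairs that need only (\ref{ends}).}
Write $I\succ J$ if $\al_I-\al_J>KL$. We claim that all the other pairs satisfy
\begin{equation}\label{entry}
\cB(E_I,E_J)\le CA\,(m_I+m_J)\,e^{-c(D+L)/l}
\end{equation}
with $c=1/(K+1)$. We use (\ref{basic}) with $s=t$, together with (\ref{gain}) and (\ref{loss}). There are three cases.

a) $D\le KL$ and $|I|\le|J|$. Take $s=t=\al_I+L$. This point lies in $\Delta$, because it does not exceed $\al_J+(K+1)|J|$ and $J$ is not high. The argument of the exponential in (\ref{basic}) is at most $2K+6-L/l$, and $L\ge c(D+L)$.

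b) $D\le KL$ and $|J|<|I|$. Take $s=t=\al_J-L$, which lies in $\Delta$ because $I$ is not low. The estimate is the same as in a).

c) $\al_J-\al_I>KL$. Take $s=t=(\al_I+\al_J)/2$. The argument of the exponential is at most $4-D/(2l)\le4-(D+L)/(4l)$.

This proves (\ref{entry}). Put $W_J=\bigcup_{I\succ J}E_I$. By Step 3 and (\ref{schur}),
\begin{equation}\label{reduced}
\cB(Y^+,Y^+)\le CA+\sum_J\cB(W_J,E_J).
\end{equation}

\medskip
\emph{Step 5. End of the proof of Theorem \ref{main}, I).}
Take $K=4$, and take $h_0$ so large that $6\ln x\le\ve x/4$ for $x\ge h_0$. Let $I\succ J$, and put $\sg=\al_I-|I|$, $\tau=\al_J+|J|$. Then
$$\al_J<\tau<\sg<\al_I,\qquad D/2\le\sg-\tau\le D,\qquad E_I\subset X^\sg,\qquad E_J\subset X_\tau .$$
Define $s,t$ by (\ref{st}). On $E_I$ we have $\al-\sg\le2|I|$, and on $E_J$ we have $\tau-\al\le2|J|$. Therefore
$$\sup_{E_I}h(\al-s)\le4-\frac{\ve D}{2|I|},\qquad \sup_{E_J}h(t-\al)\le4-\frac{\ve D}{2|J|}.$$
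Moreover $|s-t|\le3D$, $m_I+m_J\ge l^2$ and $1/l\ge h_0$. Hence
$$\nu(E_I\cup E_J)^{1-|s-t|}\le(m_I+m_J)\,l^{-6D}\le(m_I+m_J)\,e^{\ve D/(4l)} .$$
Now (\ref{basic}) and (\ref{Ce}) give (\ref{entry}) for $I\succ J$ as well, with $c=\ve/8$. By (\ref{schur}), the sum in (\ref{reduced}) is at most $C(\ve)A$.

\medskip
\emph{Step 6. End of the proof of Theorem \ref{endpoint}.}
Let $w=|\Delta|/3$. Take $K=4+2R/w$ and $h_0\ge K/w$. All our intervals then have length at most $w/K\le w/4$. If $U,V\subset Y^+$ and $\inf_U\al-\sup_V\al\ge\dl>0$, then (\ref{basic}) and (\ref{exp}) give
\begin{equation}\label{far}
\cB(U,V)\le9Ae^{R/\dl}\exp\Big(\sup_Uh(\al-\bt_1)+\sup_Vh(\bt_0-\al)\Big),
\end{equation}
and both suprema are non-positive.

For $U=W_J$, $V=E_J$ we may take $\dl=(K-2)|J|\ge2R|J|/w$. By (\ref{gain}),
\begin{equation}\label{far1}
\cB(W_J,E_J)\le9e^2A\,e^{-w/(2|J|)}\qquad\text{if }\al_J\ge\bt_0+w .
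\end{equation}
Similarly, put $V_I=\bigcup_{J:\,I\succ J}E_J$ and take $\dl=(K-2)|I|$. Then
\begin{equation}\label{far2}
\cB(E_I,V_I)\le9e^2A\,e^{-w/(2|I|)}\qquad\text{if }\al_I\le\bt_1-w .
\end{equation}
The right-hand sides of (\ref{far1}) and (\ref{far2}) are summable over all our intervals, since $\sum_k2^{k+1}e^{-w2^{k-1}}<\infty$.

Finally, let $U'$ be the union of the $E_I$ with $\al_I>\bt_1-w$, and $V'$ the union of the $E_J$ with $\al_J<\bt_0+w$. All such pairs satisfy $I\succ J$. By subadditivity in the first argument and additivity in the second,
$$\sum_{J:\,\al_J<\bt_0+w}\cB(W_J,E_J)\le\cB(U',V')+\sum_{I:\,\al_I\le\bt_1-w}\cB(E_I,V_I).$$
By (\ref{far}) with $\dl=w/2$, we have $\cB(U',V')\le9Ae^{2R/w}$. Together with (\ref{far1}) and (\ref{far2}), this bounds the sum in (\ref{reduced}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, II)]
If $r_1\le r\le r_2$ pointwise, then $|g|^r\le|g|^{r_1}+|g|^{r_2}$. Hence
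\begin{equation}\label{between}
\|g\|_{r(\cdot)}\le2\max\{\|g\|_{r_1(\cdot)},\|g\|_{r_2(\cdot)}\}.
\end{equation}
Let $\tau<\sg$. For $f\in\cL$ write $f_1=f\chi_{\{|f|>1\}}$ and $f_2=f-f_1$.

Suppose that $f$ vanishes off $X^\sg$ and $\|f\|_{1/\sg}\le1$. Then $\|f_2\|_{1/\tau}\le1$, so $\|Tf_2\|_{1/(\tau-\gm)}\le A$. The function $f_1$ lies in the unit balls of both $L^{1/\sg}$ and $L^{p(\cdot)}$. So $Tf_1$ is bounded in $L^{1/(\sg-\gm)}$ and in $L^{q(\cdot)}$. On $X_\tau$ we have $\frac1{\sg-\gm}\le\frac1{\tau-\gm}\le q$, and (\ref{between}) gives $\cN_{\sg,\tau}(X^\sg,X_\tau)\le C$.

Suppose that $f$ vanishes off $X_\tau$ and $\|f\|_{1/\tau}\le1$. Then $\|f_1\|_{1/\sg}\le1$, while $f_2$ lies in the unit balls of both $L^{1/\tau}$ and $L^{p(\cdot)}$. On $X^\sg$ we have $q\le\frac1{\sg-\gm}\le\frac1{\tau-\gm}$. The same argument gives $\cN_{\tau,\sg}(X_\tau,X^\sg)\le C$. In both cases $C$ does not depend on $\sg$ and $\tau$.
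\end{proof}

Parts I) and II) allow non-linear changes of the exponent. By a \emph{secant} of a function $\varphi$ we mean an affine function that agrees with $\varphi$ at two points.

\begin{corollary}\label{compose}
Let $T$ satisfy (\ref{ends}) and be bounded from $L^{p(\cdot)}$ to $L^{q(\cdot)}$, where $a\le p_-<p_+\le b$. Let $\varphi$ be continuous and strictly increasing on $[1/p_+,1/p_-]$. Suppose that all its secants map $\Delta$ into one closed interval lying in the interior of $\Delta$. Then $(C_\ve)$ holds, for some $\ve>0$, for the exponent given by $1/\widetilde p=\varphi(1/p)$. In particular, $T$ is bounded from $L^{\widetilde p(\cdot)}$ to $L^{\widetilde q(\cdot)}$.
\end{corollary}

\begin{proof}
The level sets of $1/\widetilde p$ corresponding to $\varphi(\sg)$ and $\varphi(\tau)$ are $X^\sg$ and $X_\tau$. Let $\Lambda$ be the secant at $\sg$ and $\tau$, and put
$$\Lambda_\ve=\Lambda+2\ve\Big(\Lambda-\frac{\varphi(\sg)+\varphi(\tau)}2\Big).$$
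On $\Delta$ we have $|\Lambda_\ve-\Lambda|\le2\ve$. So $\Lambda_\ve(\Delta)\subset\Delta$ for a small $\ve>0$ independent of $\sg$ and $\tau$. The values $\Lambda_\ve(\sg)$, $\Lambda_\ve(\tau)$ are the numbers (\ref{st}) formed from $\varphi(\sg)$, $\varphi(\tau)$. Now apply II), Lemma \ref{affine} and I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, III)]
For constant $p$ both properties hold, so let $p_-<p_+$. Suppose that $T$ is stably bounded, and let $u$ be the midpoint of $\Delta$. For small $\kappa>0$ the reciprocal exponent $u+(1+\kappa)(\al-u)$ takes values in $\Delta$, and $T$ is bounded for it. Apply Corollary \ref{compose} to this exponent, with $\varphi(z)=u+(z-u)/(1+\kappa)$. This gives $(C_\ve)$ for $p$.

Conversely, assume $(C_\ve)$. Given $\tau<\sg$, put $z_0=(\sg+\tau)/2$ and
$$\Lambda(z)=\lb z_0+c+\lb\,\frac{1+\ve}{1+2\ve}\,(z-z_0).$$
This function takes the numbers (\ref{st}) to those formed from $\lb\sg+c$ and $\lb\tau+c$ with $\ve/2$ in place of $\ve$. For $(\lb,c)=(1,0)$ it is a strict contraction towards $z_0$, and $z_0$ stays in a compact subset of the interior of $\Delta$. So $\Lambda(\Delta)\subset\Delta$ for all $\sg,\tau$, once $(\lb,c)$ is close to $(1,0)$. By Lemma \ref{affine}, $(C_{\ve/2})$ holds for $1/\widetilde p=\lb/p+c$, and I) applies.
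\end{proof}

\begin{remark}\label{example}
Neither I) nor II) can be reversed for a general operator. Let $\gm=0$. Let $X$ consist of atoms $y_n$ and $x_{n,j}$, $1\le j\le n$, of mass $\mu_n=e^{-12n}$. Put $\al(y_n)=\frac12$ and $\al(x_{n,j})=t_{n,j}=\frac14+\frac j{12n}$, and define
$$Tf(y_n)=0,\qquad Tf(x_{n,j})=\mu_n^{1/2-t_{n,j}}f(y_n).$$
The norm of $T$ in any $L^r$ is at most $\sup_n n\mu_n^{1/6}<\infty$. For $\tau<\sg\le\frac12$ we have $\cN_{\tau,\sg}(X_\tau,X^\sg)=0$. Since $T$ is a direct sum over $n$ and $1/\sg<1/\tau$,
$$\cN_{\sg,\tau}(X^\sg,X_\tau)\le\sup_n\sum_{j:\,t_{n,j}\le\tau}\mu_n^{\tau-t_{n,j}}\le\sum_{i\ge0}e^{-i}.$$
So $(C_0)$ holds. But $f=\mu_n^{-1/2}\chi_{\{y_n\}}$ has norm $1$, while $\int|Tf|^p\,d\mu=n$. If we keep only the atoms $y_n$ and $x_{n,n}$, then $T$ is bounded in $L^{p(\cdot)}$, but $(C_\ve)$ fails for every $\ve>0$ at $\sg=\frac12$, $\tau=\frac13$.

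For $\cM$ in $\rn$ there is no such gap. Suppose that $\cM$ is bounded in $L^{p(\cdot)}$ and $p_->1$. By \cite{DKS}, we can write $\frac1p=\frac\theta r+\frac{1-\theta}{p_1}$, where $0<\theta<1$, $r\in(1,\infty)$ is constant and $\cM$ is bounded in the reflexive space $L^{p_1(\cdot)}$. Corollary \ref{compose} then gives $(C_\ve)$.
\end{remark}

\begin{remark}
Since the measure is arbitrary, the theorems cover weighted spaces. Let $\gm=0$ and $\varrho=uv^{1/p(\cdot)}$. Then $\|f\|_{L^{p(\cdot)}_\varrho}$ is the norm of $uf$ in $L^{p(\cdot)}(v\,d\mu)$. So the theorems apply to $f\mapsto uT(f/u)$ whenever $T$ is bounded in $L^r(u^rv\,d\mu)$ for $r=a,b$. By \cite{GOR}, every weight for which $\cM$ is bounded in $L^{p(\cdot)}_\varrho(\rn)$, $p_->1$, has this form with $1/u\in A_1$ and $uv\in A_1$. In that case $u^rv\in A_r$ for all $r>1$.
\end{remark}

\subsection{Metric measure spaces}

The next theorem says that, for the class $\Plog(X)$, it is enough to test two values of the exponent at a time. Nothing is assumed about $\mu$ or about the sublinear operator $T$.

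\begin{theorem}\label{class}
Let $X$ be a metric measure space and $\Omega\subset(\gm,1)$ an open interval. The following are equivalent.

\noindent i) For every closed interval $\Delta\subset\Omega$ and every $c>0$, the operator $T$ is bounded from $L^{p(\cdot)}$ to $L^{q(\cdot)}$, uniformly over all $p\in\Plog(X)$ with $1/p(x)\in\Delta$ and $c_p\le c$.

\noindent ii) For every closed interval $\Delta\subset\Omega$ and every $c>0$,
$$\sup\big\{\cN_{s,t}(U,V):\ U,V\subset X,\ \ s,t\in\Delta,\ \ |s-t|\le c\,\omega(U,V)\big\}<\infty .$$
\end{theorem}

\begin{proof}
Assume i). If $s=t$, use a constant exponent. Otherwise $\omega(U,V)>0$, and
$$\frac1{p(x)}=s+(t-s)\min\Big\{1,\frac{\omega(x,U)}{\omega(U,V)}\Big\}$$
satisfies (\ref{log}) with constant $c$. It equals $s$ on $U$ and $t$ on $V$. This gives ii).

Assume ii). Choose $\ve\in(0,1]$ such that the closed $\ve$-neighbourhood $\Delta'$ of $\Delta$ lies in $\Omega$. For $p$ as in i), we have $\sg-\tau\le c\,\omega(X^\sg,X_\tau)$ when both sets are non-empty. So the numbers (\ref{st}) lie in $\Delta'$ and satisfy $|s-t|\le3c\,\omega(X^\sg,X_\tau)$. Hence ii), applied to $\Delta'$ and $3c$, gives (\ref{ends}) on $\Delta'$ and $(C_\ve)$, with a constant independent of $p$. It remains to apply Theorem \ref{main}, I).
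\end{proof}

The proof works for any metric in place of $\omega$, and so for any modulus of continuity.

\begin{theorem}\label{local}
Let $\mu B(x_0,r)\le Cr^m$ for some $m\ge0$ and all $r\ge1$. Let $T$ satisfy (\ref{ends}), and suppose that for some $N\ge0$ and all $U,V$ with $d_*(U,V)>0$
\begin{equation}\label{poly}
\cN_{\bt_1,\bt_0}(U,V)\le C\,d_*(U,V)^{-N}.
\end{equation}
Then $T$ is bounded from $L^{p(\cdot)}$ to $L^{q(\cdot)}$ for every $p\in\Plog(X)$ with $a\le p(x)\le b$. The bound depends only on $a$, $b$, $c_p$ and the constants in the assumptions. Condition (\ref{poly}) holds if
\begin{equation}\label{point}
|Tf(x)|\le C\big(1+d(x,\supp f)^{-N}\big)\|f\|_a\qquad\text{for a.e. }x\notin\supp f .
\end{equation}
\end{theorem}

\begin{proof}
We verify (\ref{exp}). Let $X^\sg$ and $X_\tau$ be non-empty, and put $\dl=d_*(X^\sg,X_\tau)\le2$. By (\ref{log}), $1/\dl\le e^{c_p/(\sg-\tau)}$. So (\ref{poly}) gives the first inequality in (\ref{exp}).

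The two sets cannot both contain a point with $\zeta<\dl/2$. So one of them lies in $B(x_0,2/\dl)$ and has measure at most $C\dl^{-m}$. H\"older's inequality on that set, combined with (\ref{ends}), gives
$$\cN_{\bt_0,\bt_1}(X_\tau,X^\sg)\le A\,(C\dl^{-m})^{\bt_1-\bt_0}.$$
This is the second inequality in (\ref{exp}), and Theorem \ref{endpoint} applies.

Finally, $d_*\le d$. So (\ref{point}) bounds $\chi_VT(\chi_Uf)$ in $L^\infty$ by $Cd_*(U,V)^{-N}\|f\|_a$, while (\ref{ends}) bounds it in $L^{1/(\bt_1-\gm)}$. The exponent $1/(\bt_0-\gm)$ lies between these two, and (\ref{poly}) follows.
\end{proof}

The growth assumption on $\mu$ holds for every finite measure and every doubling measure. In $\rn$ we have $\cM f(x)\le Cd(x,\supp f)^{-n/a}\|f\|_a$, so Theorem \ref{local} contains the maximal theorems of \cite{D04} and \cite{CFN}.

\begin{theorem}\label{invariant}
Let $T$ be a sublinear operator in $\rn$ commuting with translations and dilations. Let $1\le a<b<\infty$, and let $B$ be the unit ball. Then $T$ is bounded in $L^{p(\cdot)}$ for every $p\in\Plog(\rn)$ with $a\le p(x)\le b$ if and only if it is bounded in $L^a$ and $L^b$ and
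\begin{equation}\label{two}
\|T(\chi_Bf)\|_{L^b(\rn\setminus2B)}\le C\|f\|_a,\qquad
\|T(\chi_{\rn\setminus2B}f)\|_{L^b(B)}\le C\|f\|_a .
\end{equation}
\end{theorem}

\begin{proof}
For necessity, use the constant exponents $a$ and $b$, and Lipschitz exponents equal to one of $a,b$ on $B$ and to the other outside $2B$.

For sufficiency we check (\ref{poly}) with $\gm=0$. Let $\dl=d_*(U,V)>0$. Then $d(U,V)\ge\dl$, and one of $U,V$ lies in $B(x_0,2/\dl)$. Split that set into at most $C\dl^{-2n}$ pieces of diameter less than $\dl/4$. Each piece lies in a ball of radius $\dl/4$ whose double misses the other set. For such a ball, (\ref{two}) holds with constant $C\dl^{-n(1/a-1/b)}$. Summing over the pieces, we get (\ref{poly}) with $N=3n$.
\end{proof}

\section{Application to classical operators of harmonic analysis}

Each application combines a known theorem for constant exponents with an estimate away from the support of $f$. Except in Subsection \ref{s41}, we take $\gm=0$.

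\subsection{Potentials and singular operators with non-doubling measures}\label{s41}

Let $X$ be a metric measure space such that, for some $m>0$,
\begin{equation}\label{growth}
\mu B(x,r)\le Cr^m,\qquad x\in X,\ r>0 .
\end{equation}
We consider operators that satisfy only the size condition
\begin{equation}\label{size}
|Tf(x)|\le C\int_X\frac{|f(y)|\,d\mu(y)}{d(x,y)^{m(1-\gm)}}\qquad\text{for a.e. }x\notin\supp f .
\end{equation}

\begin{theorem}\label{sizethm}
Let $p\in\Plog(X)$ with $p_->1$ and $1/p_+>\gm$. If $T$ satisfies (\ref{size}), and (\ref{ends}) holds with $a=p_-$, $b=p_+$, then $T$ is bounded from $L^{p(\cdot)}$ to $L^{q(\cdot)}$.
\end{theorem}

\begin{proof}
We may assume $p_-<p_+$. By H\"older's inequality and (\ref{growth}), we have $|Tf(x)|\le C\,d(x,\supp f)^{-m(1/a-\gm)}\|f\|_a$. This is (\ref{point}).
\end{proof}

For $\gm>0$ this contains the Sobolev theorem for the potential on the right-hand side of (\ref{size}); for constant $p$ see \cite{GG}. For $\gm=0$ it covers singular integrals with no smoothness of the kernel, and the majorant of the partial sums of Fourier series.

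\begin{corollary}\label{cauchy}
Let $\mu$ be a measure in $\mathbb C$ with $\mu B(z,r)\le Cr$. Suppose that the operators
$$S_\eta f(z)=\int_{|z-\xi|>\eta}\frac{f(\xi)\,d\mu(\xi)}{\xi-z},\qquad\eta>0,$$
are uniformly bounded in $L^2(\mu)$. Then $\sup_\eta|S_\eta f|$ is bounded in $L^{p(\cdot)}(\mu)$ for every $p\in\Plog(\mathbb C)$ with $p_->1$.
\end{corollary}

For constant $p\in(1,\infty)$ this is a theorem of F.~Nazarov, S.~Treil and A.~Volberg \cite{NTV}, and Theorem \ref{sizethm} gives the rest. For variable $p$ and arc length on a Carleson curve, the boundedness of the Cauchy integral was proved in \cite{KPS}.

Now consider weights
\begin{equation}\label{weight}
\varrho(x)=\prod_{k=0}^Nw_k\big(d(x,x_k)\big),\qquad 0<w_k(r)\le Cw_k(r')\quad\text{for } r/2\le r'\le2r .
\end{equation}
The radial oscillating weights of \cite{KS} have this form. Conditions on their indices under which $\cM$ is bounded are given there. The passage to such weights follows the idea of E.M.~Stein \cite{St57} and of F.~Soria and G.~Weiss \cite{SW}.

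\begin{theorem}
In Theorem \ref{sizethm} let $\gm=0$. Let $\varrho$ have the form (\ref{weight}), and let the centred maximal operator $\cM$ be bounded in $L^{p(\cdot)}_\varrho$ and $L^{p'(\cdot)}_{1/\varrho}$. Then $T$ is bounded in $L^{p(\cdot)}_\varrho$.
\end{theorem}

\begin{proof}
Let $A_j=\{2^j\le\varrho<2^{j+1}\}$ and $r_k(x)=d(x,x_k)$. By density we may assume that $f\in\cL$ vanishes off finitely many $A_j$. There is $j_0$ with the following property. If $x\in A_i$, $y\in A_j$ and $|i-j|>j_0$, then $r_k(x)/r_k(y)\notin[\frac12,2]$ for some $k$. For this $k$ we have $d(x,y)\ge\frac12\max\{r_k(x),r_k(y)\}$. So, by (\ref{size}), on $A_i$
$$|Tf|\le\sum_{|j-i|\le j_0}|T(\chi_{A_j}f)|+C\sum_k(\mathcal H_k+\mathcal H_k^*)|f|,$$
where
$$\mathcal H_kg(x)=\frac1{r_k(x)^m}\int_{r_k(y)\le r_k(x)}g(y)\,d\mu(y)$$
and $\mathcal H_k^*$ is its adjoint. By (\ref{growth}), $\mathcal H_k|g|\le C\cM g$. So $\mathcal H_k$ and, by duality, $\mathcal H_k^*$ are bounded in $L^{p(\cdot)}_\varrho$.

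Next put $f_j=2^j\chi_{A_j}f$, and let $e_j$ be independent random signs. Since $f_j=\mathbb E\,(e_j\sum_ie_if_i)$, sublinearity gives $|Tf_j|\le\mathbb E\,|T(\sum_ie_if_i)|$ for each $j$. So the first sum above, multiplied by $\varrho$, is at most $C\,\mathbb E\,|T(\sum_ie_if_i)|$ on all of $X$. By Theorem \ref{sizethm}, its norm in $L^{p(\cdot)}$ is at most $C\|\varrho f\|_{p(\cdot)}$.
\end{proof}

\subsection{Fourier multipliers}\label{s42}

Let $\psi\in C_0^\infty(\rn\setminus\{0\})$ satisfy $\sum_{j\in\mathbb Z}\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $W^\kappa_2$ be the Sobolev space of order $\kappa$.

\begin{theorem}
Let $p\in\Plog(\rn)$ with $p_->1$. Suppose that
$$\sup_j\|\psi\,\mathfrak m(2^j\cdot)\|_{W^\kappa_2}<\infty\qquad\text{for some}\quad\kappa>n\max\Big\{\frac12,\ \frac1{p_-}-\frac1{p_+}\Big\}.$$
Then $\mathfrak m$ is a Fourier multiplier in $L^{p(\cdot)}(\rn)$.
\end{theorem}

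\begin{proof}
Choose $1<a\le p_-$ and $p_+\le b<\infty$ such that $\frac1{r'}:=\frac1a-\frac1b$ lies in $[\frac12,\frac\kappa n)$. By H\"ormander's theorem \cite{Ho}, $\mathfrak m$ is a multiplier in $L^a$ and $L^b$.

Let $k_j$ be the inverse Fourier transform of $\psi\,\mathfrak m(2^j\cdot)$. The functions $(1+|x|)^\kappa k_j$ are bounded in $L^2$. They are also bounded in $L^r$, because $r\ge2$ and $k_j=k_j*\phi$ for a fixed Schwartz function $\phi$. Hence
$$\sum_j\|2^{jn}k_j(2^j\cdot)\|_{L^r(|x|\ge\dl)}\le C\sum_j2^{jn/r'}(1+2^j\dl)^{-\kappa}\le C\dl^{-n/r'} .$$
Young's inequality now gives (\ref{poly}).
\end{proof}

The corresponding theorem in \cite{KS}, which admits weights, asks for more than $n/p_-$ derivatives.

\subsection{The Littlewood--Paley inequality for arbitrary intervals}\label{s43}

Let $\mathcal I$ be a family of disjoint bounded intervals in $\mathbb R$. Put $\widehat{S_If}=\chi_I\widehat f$ and
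$$T_{\mathcal I}f=\Big(\sum_{I\in\mathcal I}|S_If|^2\Big)^{1/2}.$$
J.L.~Rubio de Francia \cite{RdF} proved that $T_{\mathcal I}$ is bounded in $L^r$ for $2\le r<\infty$, uniformly in $\mathcal I$.

\begin{theorem}
Let $p\in\Plog(\mathbb R)$. The inequality $\|T_{\mathcal I}f\|_{p(\cdot)}\le C\|f\|_{p(\cdot)}$ holds with $C$ independent of $\mathcal I$ if and only if $p_-\ge2$.
\end{theorem}

\begin{proof}
Let $p_-\ge2$. We check (\ref{point}) with $a=2$ and any $b>p_+$. Let $d(x,\supp f)=\dl>0$, and put
$$\Phi(\xi)=\int f(x-y)\,\frac{e^{2\pi i\xi y}}{2\pi iy}\,dy .$$
If $I$ has endpoints $u<v$, then $S_If(x)=\Phi(v)-\Phi(u)$. Moreover
$$|\Phi(v)-\Phi(u)|^2\le C\int_I(|\Phi|^2+|\Phi'|^2)\,d\xi .$$
For $|I|\le1$ this follows from the Cauchy--Schwarz inequality. For $|I|>1$ it follows from the Sobolev embedding on the unit subintervals at the ends of $I$. By Plancherel's theorem, $\|\Phi'\|_2=\|f\|_2$ and $\|\Phi\|_2\le\|f\|_2/\dl$. So $T_{\mathcal I}f(x)\le C(1+1/\dl)\|f\|_2$, and Theorem \ref{local} applies.

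Let $p_-<2$. Then $p\le r<2$ near some point, which we take to be $0$. Let $f=\chi_{[0,1/N]}$ with $N$ large. Let $\mathcal I$ consist of the intervals $I=[k,k+1)$ with $1\le k+1\le N/20$. For $|x|\le1/20$,
$$|S_If(x)|=\Big|\int_0^{1/N}\!\!\int_0^1e^{2\pi i(\xi x-(k+\xi)y)}\,d\xi\,dy\Big|\ge\frac1{2N}.$$
Hence $\|T_{\mathcal I}f\|_{p(\cdot)}\ge cN^{-1/2}$, while $\|f\|_{p(\cdot)}\le N^{-1/r}$. The inequality fails as $N\to\infty$.
\end{proof}

For $p_->2$ the sufficiency also follows by extrapolation from the weighted estimates of \cite{RdF}. For $p_-=2$ extrapolation would require the estimate in $L^2(w)$ for all $w\in A_1$, which is false \cite{ShSh}, \cite{Kr}.

\subsection{Pseudo-differential operators}\label{s44}

Let $0\le\dl<\rho\le1$. Let $T$ be the pseudo-differential operator with a symbol $\mathfrak a\in S^m_{\rho,\dl}$. This means that $|\partial_\xi^j\partial_x^k\mathfrak a(x,\xi)|\le c_{jk}(1+|\xi|)^{m-\rho|j|+\dl|k|}$ for all multi-indices $j,k$.

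\begin{theorem}
Let $p\in\Plog(\rn)$ with $p_->1$. Then $T$ is bounded in $L^{p(\cdot)}(\rn)$ if
\begin{equation}\label{order}
m\le-n(1-\rho)\sup_x\Big|\frac1{p(x)}-\frac12\Big| .
\end{equation}
\end{theorem}

\begin{proof}
For constant $p$ this is C.~Fefferman's theorem \cite{F}, the case $\rho=1$ being classical. So $T$ is bounded in $L^{p_-}$ and $L^{p_+}$. Let $N>n$ be an integer with $\rho N>n+m$. Integrating by parts $N$ times in $\xi$, we see that the kernel of $T$ off the diagonal is bounded by $C|x-y|^{-N}$. H\"older's inequality gives (\ref{point}).
\end{proof}

Condition (\ref{order}) cannot be improved even for constant $p$, see \cite{F}. For variable $p$ the case $\rho=1$ was treated in \cite{RS}, and the case $m<-n(1-\rho)$, for a wider class of exponents, in \cite{KSp}. Weighted estimates for intermediate orders are given in \cite{BC}.

\subsection{The spherical maximal function}\label{s45}

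Let $n\ge2$, and let $\mathcal A_tf(x)$ be the mean of $f$ over the sphere with centre $x$ and radius $t$. Put
$$\cM_Sf=\sup_{t>0}|\mathcal A_tf|,\qquad \cM_1f=\sup_{1\le t\le2}|\mathcal A_tf| .$$
By E.M.~Stein \cite{St76} and J.~Bourgain \cite{Bo}, $\cM_S$ is bounded in $L^r$ exactly when $r>n/(n-1)$.

\begin{theorem}
Let $n/(n-1)<a<b<\infty$. Then $\cM_S$ is bounded in $L^{p(\cdot)}$ for every $p\in\Plog(\rn)$ with $a\le p(x)\le b$ if and only if $\cM_1$ is bounded from $L^a$ to $L^b$.
\end{theorem}

\begin{proof}
Suppose that $\cM_1$ is bounded, and let $d(U,V)\ge\dl$. Only the radii $t\ge\dl$ contribute to $\cM_S(\chi_Uf)$ on $V$. By scaling,
$$\cN_{\bt_1,\bt_0}(U,V)\le C\sum_{2^{j+1}\ge\dl}2^{-jn(1/a-1/b)}\le C\dl^{-n(1/a-1/b)},$$
and Theorem \ref{local} applies.

Conversely, split $\rn$ into congruent cubes $Q$, each contained in a concentric ball $B_Q$ of radius $1/4$. The function $\cM_1(\chi_Qf)$ vanishes on $2B_Q$ and outside $9B_Q$. By Theorem \ref{invariant}, $\|\cM_1(\chi_Qf)\|_b\le C\|\chi_Qf\|_a$. The balls $9B_Q$ have bounded overlap, so
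$$\|\cM_1f\|_b^b\le C\sum_Q\|\chi_Qf\|_a^b\le C\|f\|_a^b .\qedhere$$
\end{proof}

Up to boundary points, the set of $(1/a,1/b)$ for which $\cM_1$ is bounded is the convex hull of
$$(0,0),\quad\Big(\frac{n-1}n,\frac{n-1}n\Big),\quad\Big(\frac{n-1}n,\frac1n\Big),\quad\Big(\frac{n(n-1)}{n^2+1},\frac{n-1}{n^2+1}\Big),$$
see \cite{Sch}, \cite{SS}, and \cite{Lee} for the boundary. Sufficient conditions for variable $p$ were given in \cite{FGK}. Sparse and weighted estimates corresponding to the interior of this set are due to M.T.~Lacey \cite{La}.

\end{document}
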